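# Locally regulated branching populations: extinction beyond the mean-field bound and up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Wakolbinger proved that interacting locally regulated diffusions suffer local extinction whenever their mean-field model does. For noise of Feller type at zero, we show that extinction holds strictly beyond this bound, at an exponential rate. On $\mathbb Z^d$ we prove their conjecture that local extinction implies global extinction, and we show that survival is an open condition. For the logistic model this gives extinction at the true critical capacity and, for symmetric migration, complete convergence. No tail condition is imposed on the migration kernel.

## 1. Introduction and results

Let $G$ be a countable abelian group, $m$ an irreducible translation-invariant stochastic matrix on $G$, and $\alpha>0$. Consider

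$$dX_t(i)=\alpha\Big(\sum_j m(i,j)X_t(j)-X_t(i)\Big)dt+h(X_t(i))\,dt+\sqrt{2g(X_t(i))}\,dB_t(i)\tag{1}$$

on the Liggett–Spitzer space $\mathbb E_\sigma$ of [HW]. As in [HW, Assumption A1], $h$ and $g$ are locally Lipschitz and vanish at $0$, $h(y)-h(x)\le C(y-x)$ for $x\le y$, and $0<g(x)\le C(1+x^2)$ for $x>0$. Throughout we also assume

$$\liminf_{x\downarrow0}g(x)/x>0.\tag{F}$$

The *logistic model* is $h(x)=\gamma x(K-x)$, $g(x)=\beta x$, with $\beta,\gamma>0$.

Write $|x|=\sum_i x_i$ for the total mass and $V(x)=P^x(X_t=0\text{ for some }t)$. The model *dies out* if $V(x)=1$ whenever $|x|<\infty$, and *survives* otherwise. It suffers *local extinction* if $X_t\Rightarrow\delta_0$ from every initial state.

### Previous results

Theorem 1 of [HW] assumes

**(A2)** $h$ is concave and eventually negative, and $\int^\infty dx/(-h(x))<\infty$.

It gives local extinction under the mean-field condition

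$$\int_0^\infty\frac{h(y)}{g(y)}\exp\Big(\int_1^y\frac{h(x)-\alpha x}{g(x)}dx\Big)dy\le0.\tag{2}$$

For the logistic model, (2) reads $K\le\overline K$ for a constant $\overline K=\overline K(\alpha,\beta,\gamma)$, while Etheridge [E] proved survival for large $K$. Theorem 5 of [HW] gives convergence of the logistic model to its upper invariant measure $\bar\nu$ from laws that dominate a translation-invariant law not charging $0$.

After their Corollary 4, the authors of [HW] conjecture that local extinction of (1) implies dying out. Hutzenthaler [H1, H2] showed, under structural assumptions on $h$ and $g$, that (2) makes a finite total mass tend to zero. To my knowledge, (2) has remained the best extinction criterion, and the conjecture and the critical case have remained open.

For finite-range attractive spin systems, extinction at criticality is due to Bezuidenhout and Grimmett [BG] and Bezuidenhout and Gray [BGr]. For the long-range contact process, Bethuelsen and Namugera [BN] prove it for symmetric rates comparable to $|y|^{-a}$ with $a>d$, and for rates $O(|y|^{-a})$ with $a>2d+1$.

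### New results

Put $s(m)=\sum_jm(0,j)^2$.

**Theorem A.** Suppose that $h$ is bounded above by a function satisfying (A2). Suppose that, for some $y_0\ge0$, $h\ge0$ on $[0,y_0]$ and $h\le0$ on $[y_0,\infty)$, with $\liminf_{x\downarrow0}h(x)/x>0$ if $y_0>0$. Assume (2).

Then there is $\kappa_0=\kappa_0(\alpha,h,g)>0$ such that, for every $G$ and $m$, the model with the larger drift $h(x)+\kappa x$, where $\kappa=\kappa_0s(m)$, dies out. Moreover, uniformly in the initial state $x$,

$$E^x|X_t|\le Ce^{-\kappa t/2}|x|,\qquad E^xX_t(i)\le Ce^{-\kappa t/2}\quad(t\ge1).$$

**Theorem B.** Let $G=\mathbb Z^d$ and assume

$$\sup_{0\le x<y}\frac{h(y)-h(x)}{y-x}\to-\infty\qquad(y\to\infty).\tag{H}$$

(a) Local extinction implies that the model dies out.

(b) If the model survives, then for some $\kappa>0$ and $R<\infty$ it still survives after $h(x)$ is replaced by $h(x)-\kappa x$ and the terms $m(i,j)$ with $|i-j|>R$ are deleted from (1).

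Condition (A2) implies (H) and the shape assumptions on $h$ in Theorem A, but neither theorem needs concavity. Thus Theorem B(a) proves the conjecture on $\mathbb Z^d$ under (F). Some condition like (F) is necessary: for $g(x)=x^2$ and $h(x)=-x^2$, (2) holds but a positive coordinate never reaches zero. We do not treat the conjecture on other groups.

**Theorem C.** Consider the logistic model on $\mathbb Z^d$, and let $K_c$ be the supremum of the capacities at which it dies out.

(a) $K_c\ge\overline K+c\,s(m)$ with $c=c(\alpha,\beta,\gamma)>0$. Local extinction and dying out each hold **if and only if** $K\le K_c$.

(b) Suppose that $\sum_{i\in tB}(x_i\wedge1)\to\infty$ as $t\to\infty$, for every open ball $B\subset\mathbb R^d$. Then $\mathcal L^x(X_t)\Rightarrow\bar\nu$.

(c) If $m$ is symmetric, then for every $x\in\mathbb E_\sigma$,
$$\mathcal L^x(X_t)\Rightarrow V(x)\delta_0+(1-V(x))\bar\nu .$$

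Convergence is in the product topology. By the ergodic theorem, the hypothesis of (b) holds almost surely under any translation-invariant law not charging $0$. So (b) contains [HW, Theorem 5].

Theorem A follows from a Lyapunov function. Theorem B follows the strategy of [BG], which uses seeds, positive correlations and oriented percolation. The new steps are the choice of the block by repeatedly cutting a convex body (Section 8) and a doubling argument for heavy tails (Section 7).

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Fix a nondecreasing concave $C^2$ function $\varphi$ with $\varphi(x)=x$ on $[0,\frac14]$ and $\varphi$ constant on $[1,\infty)$. Write $\varphi_i=\varphi(X_t(i))$. Itô's formula, the bound $1-\varphi'\le C\varphi$ and (F) give

$$\operatorname{drift}(\varphi_i)\ge\alpha\sum_jm(i,j)\varphi_j-C\varphi_i,\qquad d\langle\varphi_i\rangle\le C\varphi_i\,dt,\qquad \operatorname{drift}(\varphi_i^2)\ge c\varphi_i-C\varphi_i^2.\tag{3}$$

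In all three theorems $h(x)/x\to-\infty$. Hence for every $\lambda$,

$$h(x)+\lambda x\le C_\lambda\varphi(x).\tag{4}$$

**Confined processes.** A point $(i,k)\in G\times\mathbb Z$ stands for the *cell* $\{i\}\times(k,k+1]$. For a finite set $D$ of cells, define $X^D$ as follows. During $(k,k+1]$, the coordinates with $(i,k)\notin D$ are set to zero, and the others follow (1) with the same Brownian motions. The paths are left-continuous, and (3) holds on the cells of $D$. We use two standard facts.

*Monotonicity.* $X^D$ increases with $D$, the initial state, $h$ and the immigration terms, and $X^D\uparrow X$ as $D$ exhausts all cells. This is the Yamada–Watanabe comparison; see [HW, Lemma 3.3 and (49)–(50)]. Also $E^x|X_t|\le e^{Ct}|x|$.

*FKG.* For a deterministic initial state, decreasing events of the path of $X^D$ are positively correlated. Indeed, the transition laws of the finite systems are monotone and associated [HW, proof of Theorem 2(f)]. The Markov property extends association to finitely many times, and time integrals follow by taking limits.

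For $Y=X^D$, the *occupation* of a set $U$ of cells is
$$W(U)=\sum_{(i,k)\in U,\ k\ge0}\int_k^{k+1}\varphi(Y_t(i))\,dt .$$

**Lemma 1.** The following hold uniformly in $D$ and the initial state, and also for $X$.

(a) From total mass at most $N$, the process is zero one time unit later with probability at least $c(N)>0$.

(b) The probability that $Y_{k+t}\ne0$ while the occupation during $(k,k+t]$ is at most $N$ tends to $0$ as $t\to\infty$, uniformly in $k$.

*Proof.* (a) The total mass $S_t$ has drift at most $CS_t$ and only downward jumps. By (F), $d\langle S\rangle\ge cS\,dt$ until $S$ reaches $N+1$. So for large $\lambda$, the process $\exp(-\lambda S_t/(1-t))$, stopped at that time, is a submartingale. Letting $t\uparrow1$ gives $P(S_1=0)\ge e^{-\lambda N}-e^{-\lambda(N+1)}$.

(b) On this event, the time spent with $|Y|\ge\frac14$ is at most $4N$. Wait until the mass is below $\frac14$, let one time unit pass, and repeat. At least $t-4N-1$ such trials are completed, and each kills the process with conditional probability at least $c$.

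The statements for $X$ follow by monotone convergence. ∎

## 3. Proof of Theorem A

Put $\Phi(x)=\int_0^x(h(y)-\alpha y)/g(y)\,dy$. This is finite by (F), and $\Phi(\infty)=-\infty$. Define $u$ by $u(0)=0$ and

$$u'(x)=e^{-\Phi(x)}\int_x^\infty\frac{\alpha y}{g(y)}e^{\Phi(y)}dy .$$

This is the expected emigration from a single island, as in [H1]. Integrating $(e^\Phi)'$ shows that the integral converges and that

$$\psi(x):=1-u'(x)=-e^{-\Phi(x)}\int_x^\infty\frac hg\,e^{\Phi}dy .$$

Also $gu''+(h-\alpha x)u'=-\alpha x$, so $u''$ is locally bounded on $[0,\infty)$.

We claim that $\psi\ge c\varphi$. We have $\psi>0$ on $[y_0,\infty)$. For large $x$, $u'(x)\le\sup_{y\ge x}\alpha y/(\alpha y-h(y))$, so $\psi(\infty)=1$. If $y_0>0$, then $e^\Phi\psi$ is nonnegative at $0$ by (2). Its derivative $he^\Phi/g$ is nonnegative on $(0,y_0]$ and bounded away from zero near $0$. This proves the claim. It follows also that $c\varphi(x)\le u(x)\le x$.

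Now use the drift $h+\kappa x$ with $0\le\kappa\le1$, and write $s=s(m)$. For a finite initial mass let $\langle F_i\rangle=E\sum_iF_i$. For a constant initial state let $\langle F_i\rangle=EF_0$. Set

$$A=\langle X_t(i)\rangle,\quad A_1=\langle\varphi_i\rangle,\quad A_2=\langle\varphi_i^2\rangle,\quad U=\langle u(X_t(i))\rangle,\quad P=\Big\langle\sum_{j\ne i}m(i,j)\varphi_i\varphi_j\Big\rangle .$$

The matrix $m$ is doubly stochastic. So in both cases Itô's formula, (3) and (4) give

$$\begin{aligned}U'&\le\kappa A-c\,(P+m(0,0)A_2), & P'&\ge\alpha\,(s-m(0,0)^2)A_2-CP,\\ A_2'&\ge cA_1-CA_2, & A'&\le CA_1-A,\end{aligned}$$

with constants depending only on $\alpha,h,g$. Choose $1\gg\varepsilon_1\gg\varepsilon_2\gg\varepsilon_3>0$ in turn. Then

$$(U-\varepsilon_1P)'\le\kappa A-c_1sA_2,\qquad (U-\varepsilon_1P-\varepsilon_2sA_2)'\le\kappa A-c_2sA_1,$$

and $\Psi=U-\varepsilon_1P-\varepsilon_2sA_2+\varepsilon_3sA$ satisfies $\Psi'\le(\kappa-\varepsilon_3s)A$. Since $P,A_2\le A_1\le CU$, we also have $\varepsilon_3sA\le\Psi\le2A$.

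Take $\kappa_0=\varepsilon_3/2$. Then $\Psi'\le-\kappa\Psi/2$, so
$$A(t)\le\kappa^{-1}e^{-\kappa(t-t_0)/2}A(t_0)\qquad(t\ge t_0).$$

This is the first bound. Dying out follows from it by Lemma 1(a) and Lévy's 0–1 law. By [HW, Theorem 2], $EX_1(0)$ is bounded over all constant initial states, and their increasing limit dominates every solution. Taking $t_0=1$ gives the second bound. ∎

## 4. Seeds

From now on $G=\mathbb Z^d$, (H) holds, and $n=d+1$. A subset of $\mathbb R^n$, used as a set of cells, means its lattice points. We write $\mathbb B(s)$ for the centred Euclidean ball of radius $s$ in $\mathbb R^n$, and $m(J)=\sum_{j\in J}m(j,0)$.

Let $\mu$ be Lebesgue measure on $(0,\infty)$ plus counting measure on the positive integers. A *weight* is a measurable function $f_t(i)\in[0,1]$ vanishing off the cells of $D$. For $Y=X^D$ put

$$W(f)=\int\sum_if_t(i)\varphi(Y_t(i))\,\mu(dt),\qquad O(f)=\int\sum_if_t(i)Y_t(i)\,\mu(dt).$$

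Thus $W(U)$ corresponds to the indicator of $U$ at non-integer times.

**Lemma 2.** For each weight $f$ there is a deterministic $\chi\ge0$ such that $I=\int\sum_i\chi_t(i)\varphi(Y_t(i))\,dt$ satisfies the following, with constants independent of $D$ and $f$.

(a) $Ee^{I-W(f)}\le1$.

(b) $P^x(O(f)\ge N,\ I<s)\le C(|x|+s)/N$.

(c) If $(j,k),(j,k+1)\in D$ and $f=1$ on the cells $(j+J)\times\{k+1\}$, then $\chi\ge c\,m(J)$ on the cell $(j,k)$.

*Proof.* Let $\chi=0$ off $D$. On each cell $(j,k)\in D$, solve backwards in time

$$-\partial_t\chi_t(j)=f_t(j)+\alpha\sum_i\chi_t(i)m(i,j)-\lambda\chi_t(j),\qquad \chi_{k+1}(j)=\chi_{(k+1)+}(j)+f_{k+1}(j).$$

For $\lambda\ge\alpha+2$, backward induction gives $\chi_{k+}\le1$ and $0\le\chi\le2$. Variation of constants gives (c).

Let $Z_t=\sum_i\chi_t(i)\varphi(Y_t(i))$, and let $W_t,O_t,I_t$ be the integrals over $(0,t)$. By (3), $Z+W$ is continuous, with drift at least $(\lambda-C)Z$ and quadratic variation rate at most $CZ$. So $\exp(I_t-Z_t-W_t)$ is a supermartingale if $\lambda$ is a large constant. This gives (a).

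The process $\sum_i\chi_t(i)Y_t(i)+O_t$ is continuous and nonnegative, and it starts at most at $2|x|$. By (4) its drift is at most $CZ$. Stopping when $I_t=s$ gives (b). ∎

Fix an integer $M\ge1$ and let $\xi=M\,1_{[-M,M]^d}$. A point $(i,k)$ with $k\ge1$ is a *seed* of $Y$ if $Y_k>M$ on $i+[-M,M]^d$. For a process started from $\xi$, the origin also counts as a seed. After a seed, a process dominates the copy restarted from the corresponding translate of $\xi$.

**Lemma 3.** There is $r=r(\xi,m)$ with the following property. Start with mass $x$ at site $0$, and keep only the sites within distance $\rho+r$ of $0$. For $|j|\le\rho$ and $1\le t\le t_0$, the mass at time $t$ exceeds $M$ on $j+[-M,M]^d$ with probability at least $c\,\varphi(x)$. Here $c>0$ depends on $\xi,\rho,t_0$ but not on $x$.

*Proof.* By monotonicity we may assume $x\le1$. Site $0$ dominates the diffusion $Z$ without immigration. By (3), $E\varphi(Z_t)\ge e^{-Ct}\varphi(x)$, and then $E\varphi(Z_{1/2})^2\ge cx$. Since $EZ_{1/2}\le Cx$, there is $x_0>0$ with $P(Z_{1/2}\ge x_0)\ge cx/2$. The diffusion is nondegenerate on $(0,\infty)$. So with probability at least $c'x$ it exceeds $M$ throughout $[\frac23,t_0]$.

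Suppose site $i'$ exceeds $M$ throughout $[s,t_0]$ and $m(i,i')>0$. From time $s$, site $i$ dominates a diffusion driven by $B(i)$ with constant positive immigration. For any $s'>s$, that diffusion exceeds $M$ throughout $[s',t_0]$ with positive probability. Iterate along a finite tree of migration steps reaching all target sites. By irreducibility, each nearest-neighbour step can be replaced by a bounded migration path, so such a tree exists within distance $\rho+r$. ∎

**Lemma 4.** Let $Y=X^D$, with any initial state, and let $U$ be a set of cells at nonnegative times.

(a) Let $v=(j,l)\in\mathbb Z^n$ with $l\ge3$, and suppose $U+\mathbb B(|v|+r)\subset D$. For every weight $f$ supported on $U$,
$$P(W(f)\ge s,\text{ no seed in }U+v)\le e^{-cs},\qquad c=c(\xi,v).$$

(b) Let $J\subset\mathbb Z^d$ be finite, and suppose $U+((J\cup\{0\})\times\{0\})+\mathbb B(r+4)\subset D$. Then
$$P\big(m(J)W(U)\ge s,\text{ no seed in }U+(J\times\{4\})\big)\le2e^{-cs},\qquad c=c(\xi).$$

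*Proof.* (a) For $t\in(k,k+1]$ let $F_t=\sum_{i:(i,k)\in U}\varphi(Y_t(i))$. Split $\mathbb Z^d$ into finitely many residue classes, within each of which the balls of radius $|j|+r$ are disjoint. Apply Lemma 3 independently in the balls of the class contributing most to $F_t$. This gives
$$P(\text{no seed in }U+v\text{ at time }k+l\mid\mathcal F_t)\le e^{-cF_t}.$$
Since $k+l\le t+l$, iteration gives
$$E\Big[\exp\Big(c\sum_{a\ge0}F_{t+al}\Big);\text{ no seed in }U+v\Big]\le1\qquad(0<t\le l).$$
Average over $t$ with respect to $\mu/(2l)$, and use Jensen's and Markov's inequalities.

(b) Apply Lemma 2 to the indicator $f$ of $U+(J\times\{1\})$. Then $I\ge c\,m(J)W(U)$ and $P(I\ge s,\ W(f)\le s/2)\le e^{-s/2}$. Now use (a) with $v=(0,3)$. ∎

## 5. A surviving process must leave large regions

Let $L_D$ be the total mass discarded by $X^D$. It consists of the migration flux into cells outside $D$ and the mass removed at integer times, including time $0$. The next proof uses a generalized coupling, in the spirit of [HMS].

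**Lemma 5.** For $N,p>0$ there is $c>0$ with the following property. If $x\le x'$ have finite mass, $|x'-x|\le1$, and $P^x(L_D\le N)\ge p$ for some finite $D$, then $V(x')\ge c$.

*Proof.* Let $Y=X^D$ start from $x$. Choose an integer $T\ge1$ by which all cells of $D$ have ended, and a finite box $\Lambda$ containing their sites. Let $L_t$ be the mass discarded strictly before time $t$. Put $\sigma=T\wedge\inf\{t:L_{t+}>N\}$, so that $L_\sigma\le N$.

By (H), there is a compactly supported Lipschitz function $\theta\ge0$ on $[0,\infty)$ such that
$$h(z)-h(y)-\theta(z)(z-y)\le-(z-y)\qquad(0\le y\le z).$$
Let $Z$ solve (1) restricted to $\Lambda$, from $x'$, with the same Brownian motions and the extra drift $-\theta(Z_t(i))(Z_t(i)-Y_t(i))^+1_{t\le\sigma}$.

The extra drift vanishes when $Z_t(i)\le Y_t(i)$, so comparison gives $\Delta=Z-Y\ge0$ on $\Lambda$. Up to time $\sigma$,
$$d|\Delta|\le-|\Delta|\,dt+dL+d(\text{local martingale}).$$
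Hence $E|\Delta_\sigma|+E\int_0^\sigma|\Delta_t|\,dt\le N+1$. On $\{L_D\le N\}$ we have $\sigma=T$ and $|Y_T|\le N$. So the event $\mathcal A=\{|Z_T|\le N'\}$, where $N'=N+2(N+1)/p$, has probability at least $p/2$.

By (F),
$$\frac{\theta(Z_t(i))^2\Delta_t(i)^2}{2g(Z_t(i))}\le C\,(\Delta_t(i)\wedge1),$$
with $0/0=0$. Girsanov's theorem therefore gives a measure $\widetilde P$ under which $Z$ has no extra drift, and the relative entropy satisfies $H(P\,|\,\widetilde P)\le C(N+1)$. The entropy inequality
$$P(\mathcal A)\log\big(1/\widetilde P(\mathcal A)\big)\le H(P\,|\,\widetilde P)+\log2$$
gives $\widetilde P(\mathcal A)\ge c(N,p)$. Letting $\Lambda\uparrow\mathbb Z^d$ yields $P^{x'}(|X_T|\le N')\ge c(N,p)$. Conclude by Lemma 1(a). ∎

Define the *boundary weight* $f^D$ on each cell $(j,k)\in D$ by
$$f^D_t(j)=\sum_{i:(i,k)\notin D}m(i,j)\quad(k<t<k+1),\qquad f^D_{k+1}(j)=1_{(j,k+1)\notin D}.$$
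If no mass is removed at time $0$, then $L_D\le(1+\alpha)O(f^D)$.

**Lemma 6.** (a) If the model survives, then $V(\xi)\to0$ as $M\to\infty$.

(b) Given $\xi,N,\varepsilon$, there is $w$ such that $P^\xi(W(f^D)\le N)\le V(\xi)+\varepsilon$ for every bounded $D\supset\mathbb B(w)$.

*Proof.* By Lévy's 0–1 law, $V(X_k)\to0$ almost surely on the event of survival.

(a) Otherwise there is $p>0$ with $V(x)\ge p$ for all finitely supported $x$. For such $x$, take $D=\Lambda\times\{0,\dots,T-1\}$ with $\Lambda$ containing the support. Then
$$L_D\le|X_T|+\alpha\int_0^T\sum_{i\notin\Lambda}\sum_jm(i,j)X_t(j)\,dt .$$
So $P^x(L_D\le1)\ge p/2$ if first $T$ and then $\Lambda$ is large. By Lemma 5, $V$ is bounded away from zero on all states of finite mass. This contradicts survival.

(b) By Lemma 2(a),(b), there is $N_1$ independent of $D$ with $P(W(f^D)\le N,\ L_D>N_1)\le\varepsilon/4$. Let $c$ be the constant of Lemma 5 for $(N_1,\varepsilon/4)$. Choose an integer $k$ with $P(V(X_k)\ge c)\le V(\xi)+\varepsilon/4$. Then choose $w$ so that $P(|X_k-X^D_k|>1)\le\varepsilon/4$ whenever $D\supset\mathbb B(w)$. Outside these last two events, Lemma 5 applied at time $k$ gives $P(L_D\le N_1\mid\mathcal F_k)<\varepsilon/4$. ∎

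## 6. Blocks

Put $\Gamma=4000n^2$ and $C_0=10n^2\Gamma$.

**Definition.** An *$\eta$-block* consists of a configuration $\xi$ as above, a finite set $D\ni0$ of cells, a linear map $\pi:\mathbb R^n\to\mathbb R^{n'}$ with $n'\ge2$, and $a\in\mathbb R^{n'}$. We require $|a|\le C_0$, $|\pi y|\le C_0$ on $D$, and, for every unit vector $u$,

$$P^\xi\big(X^D\text{ has a seed }y\in D\text{ with }u\cdot(\pi y-a)\ge1\big)\ge1-\eta.\tag{5}$$

The block is *full* if $\pi$ is invertible.

We shall restart confined processes from random points. An *attempt* has an integer stopping time $\sigma\le\infty$, an $\mathcal F_\sigma$-measurable starting site, and a deterministic finite set of cells, called its *territory*. Given the starting point, its failure depends only on the Brownian increments in its territory after time $\sigma$.

**Lemma 7.** Suppose $l$ attempts have disjoint territories, and each fails with conditional probability at most $\eta$ given its $\mathcal F_\sigma$. Then the probability that all of them start and fail is at most $\eta^l$.

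*Proof.* For each attempt, define a supermartingale equal to $\eta$ at integer times $k\le\sigma$ and to $P(\text{failure}\mid\mathcal F_k)$ at times $k>\sigma$. Given $\mathcal F_k$, the values of these supermartingales at time $k+1$ depend on disjoint sets of increments. So their product is a supermartingale. It starts at $\eta^l$ and tends to $1$ on the event in question. ∎

**Proposition 8.** For each $\varepsilon\in(0,1)$ there is $\eta_\varepsilon\in(0,\frac12]$, depending only on $\varepsilon$ and $d$, such that a model with an $\eta_\varepsilon$-block survives. If the block is full, there are a nonempty open cone $\mathcal C\subset\mathbb R^d\times(0,\infty)$ and $\rho<\infty$ such that

$$P^\xi(X\text{ has a seed within distance }\rho\text{ of }y)\ge1-\varepsilon\qquad(y\in\mathcal C).\tag{6}$$

*Proof.* Let $a'$ lie in the nonempty open set $\mathcal O=\{a':|a'-a|<\frac14,\ |a'|>\frac18\}$. Choose $e\perp a'$ with $|e|=\frac14$, and put $b_\pm=a'\pm e$. For $z\in\mathbb Z^2$ let $b(z)=z_1b_++z_2b_-$. Then $|b_\pm-a|\le\frac12$ and $|b(z)|\ge|z|/6$. Let $\rho_0=(2C_0+1)^2$.

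We define *reached* sites $z\in\mathbb Z_{\ge0}^2$ inductively. Each carries a seed $y_z$ of $X$ whose error $\delta_z=\pi y_z-b(z)$ satisfies $|\delta_z|\le\rho_0$. The origin is reached, with $y_0=0$.

At a reached site, restart from $y_z$, confined to $y_z+D$. Look for the earliest seed $y_z+y$ with $y$ as in (5), where $u=-\delta_z/|\delta_z|$ (any $u$ if $\delta_z=0$). This is Blackwell's steering rule [Bl]. Break ties by a fixed order. If there is no such seed, call $z$ *bad*. Otherwise
$$|\delta_z+\pi y-b_\pm|^2\le|\delta_z|^2-|\delta_z|+\rho_0\le\rho_0^2,$$
so we may offer the new seed to both $z+(1,0)$ and $z+(0,1)$. A site is reached if it receives an offer, and it takes the earliest one.

These restarts are attempts. The territory of $z$ can be taken inside $\{y:|\pi y-b(z)|\le\rho_0+C_0\}$. So sites more than $12(\rho_0+C_0)$ apart have disjoint territories. By Lemma 7, any $l$ given sites are all bad with probability at most $\eta^{cl}$, where $c=c(d)$.

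We now use the usual contour argument. If $(N,N)$ is not reached, a self-avoiding dual path separates it from the reached sites of $[0,N]^2$. The path runs from the left or top side to the bottom or right side. If it has $l$ steps, at least $l/2$ of them go down or right. Each of these crosses an edge directed from a reached site to an unreached one, so the path determines at least $l/4$ bad sites. It starts within distance $l$ of $(0,0)$ or $(N,N)$. Hence, for small $\eta$ and all $N$,
$$P((N,N)\text{ is not reached})\le\sum_{l\ge1}2l\,3^l\eta^{cl/4}\le\varepsilon .$$

So with probability at least $1-\varepsilon$, infinitely many diagonal sites are reached. Their seeds are unbounded, and every nonzero step is bounded and takes at least one time unit. The model therefore survives.

If $\pi$ is invertible, $y_{(N,N)}$ lies within bounded distance of $2N\pi^{-1}a'$. This gives (6) for the cone generated by $\pi^{-1}\mathcal O$. That open cone lies in the upper half-space because seeds have nonnegative times. ∎

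## 7. Many very long jumps give a block

Write $W^D$ for the total occupation of $X^D$ started from $\xi$.

**Proposition 9.** Fix $\xi$ and $\eta\le\frac12$, and put $q=\eta^2/16$. There is $N_*$ with the following property. Let $\ell$ be a linear functional on $\mathbb R^n$ of norm one, and let $\nu(I)=m(\{j:\ell(j,0)\in I\})$. Suppose that $R_0\ge r+4$, that $D_0\subset\{|\ell|\le R_0\}$ is finite, and that
$$P(W^{D_0}\ge W_0)\ge1-q/3,\qquad W_0\,\nu(256R_0,\infty)\ge N_* .$$
Then there is an $\eta$-block.

*Proof.* With $c$ from Lemma 4(b), choose $s_k=O(k+1)$ such that $2(k+3)e^{-cs_k}\le q2^{-k}/6$. Put $W_k=2^kW_0$ and $\delta_k=4s_k/W_k$. Let $q_0=q/3$ and
$$q_{k+1}=q_k+q2^{-k}/6+(k+3)q^{k+2}.$$
Then $q_k\le 2q/3+4q^2\le q$ for all $k$.

**Step 1: doubling.** We try to construct radii $R_k$ and finite sets $D_k\subset\{|\ell|\le R_k\}$ such that

$$P(W^{D_k}\ge W_k)\ge1-q_k,\qquad \nu(256R_k,\infty)\ge\frac1{W_0}+\sum_{l\ge k}(3l+18)\delta_l.\tag{7}$$

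This holds for $k=0$ if $N_*\ge1+4\sum_l(3l+18)s_l2^{-l}$. Given stage $k$, stop if

$$\nu(b,2b]\ge\delta_k\quad\text{for some }b\ge256R_k.\tag{8}$$

Otherwise, divide $(256R_k,\infty)$ into successive intervals of the form $(b,2b]$. Each has mass less than $\delta_k$. Working from the left, merge them into intervals $I_1,\dots,I_{k+3}$ with masses in $[\delta_k,2\delta_k)$, skipping one interval between consecutive groups. Let $R_{k+1}$ be twice the right endpoint of $I_{k+3}$. Then $\nu(256R_k,256R_{k+1}]\le(3k+18)\delta_k$. So the grouping is possible, and the second part of (7) persists.

Choose finite sets $J_l\subset\{j:\ell(j,0)\in I_l\}$ with $m(J_l)\ge\delta_k/2$. Enlarge $D_k$ by the cells that Lemma 4(b) requires for $U=D_k$ and each $J_l$. Except with probability $q_k+q2^{-k}/6$, the enlarged process has a seed in every set $D_k+(J_l\times\{4\})$.

From the earliest such seed $y_l$, restart confined to $y_l+D_k$, and attempt to obtain occupation at least $W_k$. On the territory of this attempt, $\ell$ is within $3R_k$ of $I_l$. So the territories are disjoint. By Lemma 7, the probability that $k+2$ of the attempts start and fail is at most $(k+3)q^{k+2}$. Two successes give occupation at least $W_{k+1}$. Thus (7) holds at stage $k+1$, where $D_{k+1}$ is the union of the enlarged set and the territories.

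If the construction never stopped, then $R_k\to\infty$, contradicting the second part of (7). So (8) holds at some stage $k$.

**Step 2: two directions.** Let $Y=X^{D_k}$, and let $W_{<t}$ be its occupation up to time $t$. Let $\tau$ be the least integer with $P(W_{<\tau}<W_k/2)\le\sqrt q$. By FKG,
$$P(W_{<\tau-1}<W_k/2)\,P(Y_{\tau-1}=0)\le P(W^{D_k}<W_k)\le q,$$
so $P(Y_{\tau-1}=0)\le\sqrt q$. Since $EW_{<\tau}\le|\xi|\tau e^{C\tau}$ and $W_k\ge N_*$, we can make $\tau$ as large as we wish by increasing $N_*$.

Choose a finite $J\subset\{j:\ell(j,0)\in(b,2b]\}$ with $m(J)\ge\delta_k/2$. Let $U=D_k\cap\{0\le t<\tau\}$ and
$$D=\{0\}\cup\big(U+((J\cup\{0\})\times\{0\})+\mathbb B(r+4)\big).$$
Use the coordinates $(\ell/b,\,t/\tau)$. For large $\tau$, each of the following fails with probability at most $\sqrt q+q$:

* $X^D$ has a seed in $D$ with coordinates in $[0.99,2.01]\times[0,1.01]$. This follows from Lemma 4(b), since $m(J)W_k/2\ge s_k$.
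* $X^D$ has a seed in $D$ with coordinates in $[-0.01,0.01]\times[0.99,1.01]$. This follows from Lemmas 1(b) and 4(a), applied to $U\cap\{t\ge0.99\tau\}$ with $v=(0,3)$.

The triangle formed by the origin and any two such points contains the disc of radius $\frac1{10}$ about $(\frac14,\frac12)$. Since $2\sqrt q+2q\le\eta$, (5) holds with $\pi=10(\ell/b,\,t/\tau)$ and $a=(\frac52,5)$. Finally, $|\pi y|\le30$ on $D$. ∎

## 8. Survival gives a full block

**Proposition 10.** If the model survives, it has a full $\eta$-block for every $\eta\in(0,\frac12]$.

*Proof.* Steps 1–4 show that there is an $\eta$-block, and a full one if $m$ has finite range. Step 5 removes that restriction.

Put $p=\eta^{n5^n}$ and $q=\eta^2/16$. By Lemma 6(a), fix $\xi$ with $V(\xi)\le pq/12$. Let $N_*$ be given by Proposition 9. We shall take $w$ large, and then an even integer $T\ge w$ large.

**Step 1: cutting.** For a compact convex polytope $\Pi\subset\mathbb R^n$ with nonempty interior, put $Q=Q(\Pi)=2n(\Pi-\Pi)$. Let $S(\Pi)$ be the set of seeds up to time $T$ of $X^{\Gamma Q}$, started from $\xi$.

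Call $\Pi$ *admissible* if it is an intersection of finitely many closed half-spaces $H$, each satisfying $P(S(\Pi)\subset H)\ge\eta$. An admissible polytope contains $0$. The box $[-R,R]^d\times[0,T]$ is admissible for large $R\ge T$, because $X$ has finitely many seeds up to time $T$. Start from this box.

Let $\Pi$ be admissible with $Q\supset\mathbb B(w)$. By John's theorem [J], there are a point $a$ and a centred ellipsoid $\mathcal E$ with $a+\mathcal E\subset\Pi\subset a+n\mathcal E$. Hence
$$a\in n\mathcal E,\qquad 4n\mathcal E\subset Q\subset4n^2\mathcal E .$$
Let $\langle\cdot,\cdot\rangle$ be the inner product with unit ball $\mathcal E$. For $u\in\partial\mathcal E$, put $H_u=\{y:\langle u,y-a\rangle\le\frac12\}$.

Suppose that $P(S(\Pi)\subset H_u)<\eta$ for every $u$. Take a linear $\pi$ mapping $\mathcal E$ onto $\mathbb B(2)$. Then $(\xi,(\Gamma+1)Q,\pi,\pi a)$ is a full $\eta$-block, and we are done.

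Otherwise choose $u$ with $P(S(\Pi)\subset H_u)\ge\eta$, and replace $\Pi$ by $\Pi'=\Pi\cap H_u$. This is admissible because $S(\Pi')\subset S(\Pi)$. The cut removes the interior of a translate of $\mathcal E/4$, hence at least a fraction $(4n)^{-n}$ of the volume. Also $\Pi'\supset a+\mathcal E/2$, so $Q(\Pi')\supset Q(\Pi)/(2n)$.

So, unless we find a full block, we reach an admissible $\Pi$ for which $Q$ has Euclidean inradius $r_0\in[w,2nw)$. Fix this $\Pi$, with its $a$ and $\mathcal E$.

**Step 2: trapping the seeds.** Take a $\frac12$-net of $\partial\mathcal E$, in the norm of $\mathcal E$, with at most $5^n$ points. For each $u$ in the net, $\langle u,y-a\rangle\le n$ holds on $\Pi$. By linear programming duality, this inequality follows from at most $n$ of the defining half-spaces. So some $n5^n$ or fewer of them have intersection inside $a+2n\mathcal E\subset Q$. By FKG, the event $\mathcal T=\{S(\Pi)\subset Q\}$ satisfies
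$$P(\mathcal T)\ge p .$$

**Step 3: only very long jumps can escape.** Let $D=6Q$ and $Y=X^D$. Occupations now refer to $Y$. They are dominated by those of $X^{\Gamma Q}$, to which we apply Lemma 4.

Since $Q$ is symmetric, $Q\subset\{y:|\theta\cdot y|\le r_0\}$ for some Euclidean unit vector $\theta$ with nonnegative time coordinate. Let $v$ be a lattice point nearest to $8r_0\theta+(0,3)$. For large $w$, the set $D+v$ misses $Q$, and $D+\mathbb B(|v|+r)\subset15Q$. Only finitely many $v$ can occur for a given $w$.

By Lemma 4(a), on $\mathcal T$ the occupation of $Y$ up to time $T/2$ is bounded by a constant independent of $T$, except with probability $p/8$. By Lemma 1(b), for large $T$,

$$P(\mathcal T,\ Y_{T/2}=0)\ge3p/4.\tag{9}$$

Define
$$J_1=\{j:(j,0)\in\tfrac\Gamma2Q\setminus4Q\},\qquad J_2=\{j:(j,0)\notin\tfrac\Gamma2Q\},$$
$$F=W(f^D1_{6Q\setminus2Q})+m(J_1)W(2Q).$$
A jump from $2Q$ to the complement of $D$ belongs to $J_1\cup J_2$. Therefore

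$$W(f^D)\le F+m(J_2)W^D.\tag{10}$$

Both $(6Q\setminus2Q)+(0,3)$ and $2Q+(J_1\times\{4\})$ miss $Q$. Apply Lemma 4(a) to the cells of $6Q\setminus 2Q$ before time $T/2$, and Lemma 4(b) to those of $2Q$. Together with (9), this gives a constant $N$, **independent of $w$, $T$ and $\Pi$**, such that $P(F\le N)\ge p/2$.

By FKG, (10) and Lemma 6(b), for large $w$,
$$\frac p2\,P\big(m(J_2)W^D\le2nN_*\big)\le P\big(W(f^D)\le N+2nN_*\big)\le\frac{pq}6 .$$
Thus

$$P\big(m(J_2)W^D>2nN_*\big)\ge1-q/3.\tag{11}$$

If $m$ has finite range, then $m(J_2)=0$ for large $w$, contradicting (11). In that case Step 1 must have produced a full block.

**Step 4: infinite range.** Take coordinates that are orthonormal for $\mathcal E$. On $D$ each has modulus at most $24n^2$. For $j\in J_2$, some coordinate of $(j,0)$ has modulus greater than $2\Gamma>256\cdot24n^2$. One choice of coordinate and sign accounts for at least a fraction $1/(2n)$ of $m(J_2)$.

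Normalizing that signed coordinate gives $\ell$ and $R_0\ge w$ with $D\subset\{|\ell|\le R_0\}$ and $\nu(256R_0,\infty)\ge m(J_2)/(2n)$. By (11), Proposition 9 applies with $W_0=2nN_*/m(J_2)$ and gives an $\eta$-block.

**Step 5: truncation.** By Steps 1–4 there is an $\eta_{1/2}$-block. Delete from (1) the terms $m(i,j)$ with $|i-j|>R$. For large $R$ this does not affect the block, so the truncated model survives by Proposition 8.

The truncated model is again of the form (1). Its migration rate is $\alpha'=\alpha\,m(\{|j|\le R\})$, its drift is $h(x)-(\alpha-\alpha')x$, and its kernel has finite range and is irreducible for large $R$. By the finite-range case it has a full $\eta$-block for every $\eta$. By monotonicity, this is also a block for the original model. ∎

## 9. Proofs of Theorems B and C

**Proof of Theorem B.** Suppose the model survives.

(a) Propositions 10 and 8 give (6) with $\varepsilon=\frac12$. The process started from the constant state $M$ is translation invariant and dominates the process started from $\xi$. A union bound in (6), with $y$ tending to infinity along a ray of $\mathcal C$, gives $\limsup_kP(X_k(0)>M)>0$. So local extinction fails.

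(b) Take an $(\eta_{1/2}/2)$-block. Since $D$ is finite, (5) involves finitely many events. Each is defined by strict inequalities on finitely many values of $X^D$. By comparison and Gronwall's inequality, these values for the drift $h-\kappa x$ converge in $L^1$ to those for $h$ as $\kappa\downarrow0$. So for small $\kappa$ we still have an $\eta_{1/2}$-block. Deleting jumps longer than the diameter of $D$ does not change $X^D$. Apply Proposition 8. ∎

**Lemma 11.** Suppose the model survives, and let $\varepsilon\in(0,1)$. There is an open ball $B\subset\mathbb R^d$ such that for every $N$ there is $N'$ with
$$\limsup_{t\to\infty}\ \sup_f\ P^x\Big(X\text{ never hits }0,\ \sum_if(i)\varphi(X_t(i))\le N\Big)\le3\varepsilon\qquad(x\in\mathbb E_\sigma).$$
The supremum is over $f:tB\cap\mathbb Z^d\to[0,1]$ with $\sum_if(i)\ge N'$.

*Proof.* Take $\xi,\mathcal C,\rho$ as in (6), and choose $B$ with $\overline B\times\{1\}\subset\mathcal C$. If $X$ never hits $0$, its total occupation is almost surely infinite by Lemma 1(b). It then has a seed at a positive time, by Lemma 4(a) and monotone convergence. Restart from the earliest such seed $y_*$.

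Say that $i$ is *served at time $k$* if $X$ has a seed at time $k$ within distance $\rho$ of $(i,t-\rho-1)$. Given $y_*$, for large $t$ all points $(i,t-\rho-1)-y_*$ with $i\in tB$ lie in $\mathcal C$. By (6) and Markov's inequality, the served sites carry at least half of $\sum f$ with conditional probability at least $1-2\varepsilon$. In that case, for one of the at most $2\rho+1$ integers $k\in[t-2\rho-1,t-1]$, the sites served at time $k$ carry $f$-mass at least $N'/(4\rho+2)$.

Fix $k$, and condition on $\mathcal F_k$ on this last event. Passing to a residue class, keep a fixed fraction of the mass on sites so far apart that Lemma 3 applies to them independently. Each of these sites has $X_t(i)\ge1$ with probability at least $c$. By Chebyshev's inequality, for large $N'$ the sum in the statement exceeds $N$ except with conditional probability $\varepsilon/(2\rho+1)$. Sum over $k$. ∎

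**Proof of Theorem C.** Let $X^\dagger$ be the process with the transposed kernel, and $V^\dagger$ its extinction probability. On $\mathbb Z^d$ it is the mirror image of $X$. Put $H(x,y)=\exp(-\frac\gamma\beta\sum_ix_iy_i)$. Theorem 3 and Lemma 7.1 of [HW] state that

$$E^xH(X_t,y)=E^yH(x,X^\dagger_t),\qquad \int H(x,y)\,\bar\nu(dx)=V^\dagger(y).\tag{12}$$

The first identity holds for all $x,y$ in the respective state spaces, and the second for $|y|<\infty$. The functions $H(\cdot,y)$ with $y$ finitely supported determine weak convergence.

(a) Theorem A at $K=\overline K$ gives the lower bound on $K_c$. By monotonicity and Theorem B(b), the model dies out exactly when $K\le K_c$. In that case (12) gives $\bar\nu=\delta_0$, which implies local extinction by [HW, Theorem 2]. For $K>K_c$, local extinction fails by Theorem B(a).

Parts (b) and (c) are now trivial for $K\le K_c$. Let $K>K_c$, and let $y$ be finitely supported.

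(b) Apply Lemma 11 to $X^\dagger$ with $f(i)=x_i\wedge1$ on $tB$. As $\varepsilon$ is arbitrary, $\sum_ix_iX_t^\dagger(i)\to\infty$ in probability on the event that $X^\dagger$ never hits $0$. Hence $E^xH(X_t,y)\to V^\dagger(y)$, and (12) identifies the limit as $\bar\nu$.

(c) Let $X'$ be an independent copy of $X$ started from $y$. By symmetry, (12) and the Markov property,
$$E^xH(X_{2t},y)=EH(X_t,X'_t).$$
Fix $\varepsilon$ and the corresponding ball $B$. Apply Lemma 11 first to $X'$ with $f=1$ on $tB$. Then apply it to $X$, conditionally on $X'$, with $f(i)=\varphi(X_t'(i))$ on $tB$. As $\varepsilon$ is arbitrary, $\sum_iX_t(i)X'_t(i)\to\infty$ in probability on the event that neither copy hits $0$. If either copy hits $0$, the sum is eventually zero. Therefore
$$E^xH(X_{2t},y)\to1-(1-V(x))(1-V(y))=V(x)+(1-V(x))\int H(\cdot,y)\,d\bar\nu .\qquad∎$$
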